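\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\begin{center}
{\Large\bfseries On the Annihilators of Induced Spherical Magnetizations}\\[3ex]
Claude. Autonomous unpublished manuscript
\end{center}

{\footnotesize
\noindent\textbf{Abstract.} An induced magnetization $Qv$ on the sphere can be invisible from outside. We show that, in the absence of support constraints, the recovery of the susceptibility $Q$ is governed by the way in which the field lines of $v$ touch the sphere along the dip equator. If they all bend inwards, as for a dipole, then every sufficiently smooth exterior potential is induced, and the invisible susceptibilities correspond bijectively to pairs of a profile on the dip equator and one number. If one of them bends outwards, existence fails. In exchange, for a generic core field of this second kind, a single exterior potential determines every square-integrable susceptibility up to an additive constant, with no side information. There are such fields whose sources lie strictly inside the sphere. Together, the two kinds form an open and dense set of core fields.

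\medskip
\noindent\textbf{Keywords.} Spherical magnetization, magnetic annihilator, dip equator, oblique derivative problem\par}

\section{Introduction}

A thin planetary crust of susceptibility $Q$, exposed to a field $v$, carries the induced magnetization $m=Qv$. If the crust is modeled by the unit sphere $\Omega$, its magnetic potential is
\begin{align}\label{eq:V}
V[Q](x)=\frac1{4\pi}\int_\Omega Q(\eta)\,v(\eta)\cdot\frac{x-\eta}{|x-\eta|^3}\dd\omega(\eta),\qquad |x|>1 .
\end{align}
Of a general magnetization, only one of three Hardy--Hodge components is visible from outside \cite{BHLSW,GIMW}. For known $v$, however, \eqref{eq:V} relates one scalar unknown to one scalar datum. Two basic questions are therefore which susceptibilities are invisible (the \emph{annihilators}) and which potentials are induced. Runcorn \cite{Run} found that constants are annihilators for every field of internal origin. For a dipole, Maus and Haak \cite{MH} constructed infinitely many more, by continuing profiles given on the magnetic equator to the north and south.

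Positive results have relied on further assumptions. Gerhards \cite{Ger16} obtained uniqueness for susceptibilities that vanish in some region; see \cite{Ger19} for an unknown inducing dipole and \cite{LV} for reconstructions from field models. He also proved existence for a class of admissible fields. These are nowhere tangential, whereas a core field has zero flux and is always tangential somewhere. Kova\v c and Smoli\'c \cite{KS} have recently determined the susceptibilities that are invisible for \emph{all} internal fields at once. For \emph{one} general core field, to our knowledge, neither question has been answered, and no core field was known for which the constants are the only annihilators.

In this paper, we show that the answers depend on a sign on the dip equator $E$, the set where $v$ is tangential. At a point of $E$ the field line typically bends into the ball (an \emph{arch point}) or out of it (a \emph{bald point}).
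\begin{itemize}
\item If $E$ consists of arch points, then the potential, the values of $Q$ on $E$ and the net radial magnetization can be prescribed independently, and they determine $Q$ stably. This classifies all annihilators (Theorem \ref{thm:dip}).
\item If $E$ contains a bald point, then most smooth potentials are not induced. But for a generic core field with a bald point, \emph{the constants are the only square-integrable annihilators} (Theorem \ref{thm:bald}). The same is true for certain real analytic perturbations of an axial dipole plus an axial octupole (Theorem \ref{thm:buried}).
\end{itemize}

The starting point is that \eqref{eq:V} is the transpose of Poincar\'e's oblique derivative problem. The local theory of that problem, including non-solvability and the role of data on $E$, is classical \cite{EK,Hor66,Mal,Sjo}. What we add in the first case is the exact computation of kernel and cokernel. The second case contains the main result. Its category argument goes back to the vector fields without non-constant solutions of Nirenberg \cite{Nir} and Jacobowitz and Treves \cite{JT}. There, the coefficients are perturbed freely and locally, and the examples cannot be analytic. Here, a perturbation has to be a harmonic gradient, and Runcorn's identity cancels its leading effect. We show that the remaining effect forces an overdetermined local system on $Q$.

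Sections \ref{sec:not} and \ref{sec:fields} fix the terminology, and Section \ref{sec:op} provides the operator form of \eqref{eq:V} and the tools that we quote. Section \ref{sec:dip} treats the reconstruction from the dip equator, and Section \ref{sec:bald} treats uniqueness without side information.

\subsection{Notations}\label{sec:not}

We write $\nabla^*$ and $\Delta^*$ for the surface gradient and the Beltrami operator, $\|\cdot\|_s$ for the norm of the Sobolev space $H^s$ on $\Omega$ or on a curve, and $\langle\cdot,\cdot\rangle$ for the bilinear pairing. Susceptibilities and inducing fields are real unless stated otherwise. In the coordinates $t=\xi_3$ and longitude $\varphi$, the orthonormal spherical harmonics $Y_{n,j}$, $|j|\le n$, are proportional to $e^{ij\varphi}$. The Legendre polynomials are $\mathsf P_n$. The Dirichlet-to-Neumann operator of the ball is
\[
\Lambda=\left(-\Delta^*+\tfrac14\right)^{1/2}-\tfrac12,\qquad \Lambda Y_{n,j}=nY_{n,j},\qquad \Lambda(\Lambda+1)=-\Delta^* .
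\]
It is a classical analytic pseudo-differential operator with principal symbol $|k|$, where $k$ denotes a covector. Poisson's formula gives
\begin{align}\label{eq:kernel}
\Lambda h(\xi)=\frac1{2\pi}\,\mathrm{p.v.}\!\int_\Omega\frac{h(\xi)-h(\eta)}{|\xi-\eta|^3}\dd\omega(\eta)
\end{align}
for integrable $h$ that are smooth near $\xi$. A function is \emph{flat} at a point if its Taylor series vanishes there. A family of functions indexed by $N\in\mathbb N$ is \emph{negligible} if it is $O(N^{-l})$ in $C^l$ for every $l$. A property is \emph{generic} if it holds on a dense $G_\delta$ set.

\subsection{Inducing Fields}\label{sec:fields}

We split $v=a\xi+b$ into its radial component $a$ and its tangential part $b$. Let $\cU$ be the Fr\'echet space of real $U\in C^\infty(\Omega)$ with mean zero. We identify $U$ with its decaying harmonic extension to $|x|>1$ and call $v=\nabla U$ a \emph{core field}. In that case
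\begin{align}\label{eq:core}
a=-(\Lambda+1)U,\qquad b=\nabla^*U .
\end{align}

\begin{defi}
The \emph{dip equator} of $v$ is $E=\{a=0\}$. A point of $E$ is an \emph{arch point} if $b\cdot\nabla^*a<0$ there, and a \emph{bald point} if $b\cdot\nabla^*a>0$. A smooth field is \emph{of dipolar type} if every point of $E$ is an arch point.
\end{defi}

On $E$, the number $b\cdot\nabla^*a$ is the second derivative of $|x|^2/2$ along the field line. The word ``bald'' is borrowed from solar physics \cite{TPD}. Dipolar type means that $E$ consists of finitely many regular closed curves, which the horizontal field crosses from the side of upward field to the side of downward field. It does not require closeness to a dipole. A field with bald points is given by
\begin{align}\label{eq:U0}
U^\circ=\mathsf P_1(t)+\tfrac12\mathsf P_3(t)=\tfrac14(t+5t^3),\qquad a^\circ=t-5t^3 ,
\end{align}
for which $b^\circ\cdot\nabla^*a^\circ=\frac14$ on the circle $t=0$.

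\section{Operator Representation}\label{sec:op}

\subsection{The Oblique Derivative Operator}

The derivative along $v$ of the inner harmonic extension of $h$, and its transpose, are
\[
Ph=a\Lambda h+b\cdot\nabla^*h,\qquad P^*Q=\Lambda(aQ)-\nabla^*\cdot(Qb).
\]
For a core field we also write $P_U$; this operator is linear in $U$. Since $|x-\cdot|^{-1}$ is harmonic in the ball, \eqref{eq:V} says that $4\pi V[Q](x)=\langle P^*Q,|x-\cdot|^{-1}\rangle$. Identifying $V[Q]$ with its boundary values, we obtain
\begin{align}\label{eq:VP}
(2\Lambda+1)V[Q]=P^*Q .
\end{align}
In particular, $V[Q]$ has mean zero, and the annihilators in $H^s$ form the space
\[
\cN^s=\{Q\in H^s(\Omega):P^*Q=0\}.
\]

\begin{rem}\label{rem:known}
We use two known facts. First, \eqref{eq:core} gives $P_U^*1=0$, which is Runcorn's theorem. Second, if $Q\in\cN^0$ vanishes on a non-empty open set, then $aQ=0$ on $\Omega$ \cite{Ger16}. Indeed, the inner harmonic extension of $aQ$ has zero Cauchy data on that set.
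\end{rem}

The principal symbols of $P$ and $P^*$ are $p=a|k|+i\,b\cdot k$ and $\bar p$. They vanish on $\Sigma=\{a=0,\ b\cdot k=0\}$, where
\begin{align}\label{eq:bracket}
\{\RE p,\IM p\}=-|k|\,b\cdot\nabla^*a .
\end{align}

\subsection{Microlocal Tools}

Besides the standard calculus \cite{HorB}, we quote the following results. Let $A$ be a classical pseudo-differential operator on $\Omega$ with principal symbol $\sigma$.
\begin{itemize}
\item[(T1)] \emph{Subellipticity} (\cite{Hor66}, \cite[Ch.~27]{HorB}). Let $A$ have order one, and let $\{\RE\sigma,\IM\sigma\}>0$ at all zeros of $\sigma$ over an open set $\Gamma$. If $\zeta,\zeta_1\in C_c^\infty(\Gamma)$ and $\zeta_1=1$ near $\operatorname{supp}\zeta$, then
\[
\|\zeta u\|_{s+1/2}\le C_{s,M}\big(\|\zeta_1Au\|_s+\|u\|_{-M}\big)
\]
for all $s,M$ and all distributions $u$ for which the right side is finite. The constant is uniform under small perturbations of $A$. (It arises from commutator bounds and from G\aa rding's inequality for $2\{\RE\sigma,\IM\sigma\}+C|\sigma|^2/|k|\ge c|k|$.)
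\item[(T2)] \emph{Analytic hypoellipticity} \cite{SKK,Tre}. If, in addition, $A$ is analytic and $Au=0$, then $u$ is real analytic in $\Gamma$.
\item[(T3)] \emph{Complex WKB expansion} \cite[Sec.~26.4]{HorB}. Let $\Phi$ be smooth near $\xi_0$ with $\Phi(\xi_0)=0$, $\mathrm d\Phi(\xi_0)\ne0$ and $\IM\Phi\ge c|\xi-\xi_0|^2$. A \emph{wave packet} of order $\mu$ is a family that equals $e^{iN\Phi}\rho^{(N)}$ up to a negligible term, where $\rho^{(N)}\sim\sum_{l\ge0}N^{\mu-l}\rho_l$ is smooth and supported near $\xi_0$. An operator $A$ of order $\mu'$ maps it to a wave packet of order $\mu+\mu'$. The Taylor series of the new amplitudes at $\xi_0$ are given by the same formulas as for real phases. The leading one is that of $\sigma(\xi,\mathrm d\Phi)\rho_0$.
\end{itemize}
By \eqref{eq:bracket}, (T1) applies to $P$ near arch points and to $P^*$ near bald points. The next lemma is H\"ormander's construction \cite{Hor66}; we recall it because we need the phase.

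\begin{lem}\label{lem:quasi}
Let $a,b$ be smooth and possibly complex. Suppose that, in coordinates $(x,y)$ centered at $\xi_0$ with $|\mathrm dx|=1$ at $\xi_0$,
\[
a=y\alpha,\qquad b\cdot\nabla^*=\beta\partial_y+y\gamma\partial_x,\qquad \beta(\xi_0)\ne0,\qquad \RE\frac{\alpha+i\gamma}{\beta}(\xi_0)>0 .
\]
Then there is a wave packet $h_N$ of order zero, with $\mathrm d\Phi(\xi_0)=\mathrm dx$ and $\rho_0(\xi_0)=1$, such that $p(\xi,\mathrm d\Phi)$ is flat at $\xi_0$ and $Ph_N$ is negligible. The hypothesis holds at every bald point of a real field, and $\mathrm dx$ can be either unit covector orthogonal to $b(\xi_0)$.
\end{lem}

\begin{proof}
As $\beta\ne0$, the equation $p(\xi,\mathrm d\Phi)=0$ with $\Phi(x,0)=x+ix^2$ has a formal power series solution. Its terms of degree at most two are $x+ix^2+\frac i2\frac{\alpha+i\gamma}{\beta}(\xi_0)y^2$, so its imaginary part is positive definite. The transport equations from (T3) are likewise non-characteristic for $y=0$ and can be solved successively in formal power series. Borel's lemma then gives $h_N$. At a bald point, take flow coordinates with $E=\{y=0\}$ and $b\cdot\nabla^*=\partial_y$.
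\end{proof}

\section{Reconstruction from the Dip Equator}\label{sec:dip}

We begin with an estimate whose constants do not depend on the inducing field. It combines Kato's inequality with a lower bound of Doeblin type for the Poisson kernel.

\begin{thm}[Universal Stability]\label{thm:L1}
Let $v$ be Lipschitz, and let $\{a>0\}$ be bounded by finitely many compact $C^1$ arcs with outer conormal $\nu$. Then every $Q\in H^1(\Omega)$ satisfies
\begin{align}\label{eq:L1}
\|aQ\|_{L^1}\le|\langle Q,a\rangle|+4\|P^*Q\|_{L^1}+8\int_{\partial\{a>0\}}|Q|\,(b\cdot\nu)_+\dd\ell .
\end{align}
\end{thm}

\begin{proof}
Put $w=aQ$. Let $\theta=1$ on $\{a>0\}$ and $\theta=-1$ elsewhere, and let $S=\theta\sgn Q$, so that $Sw=|w|$ and $|S|\le1$. For $0<r<1$, the Poisson operator $r^\Lambda$ has a kernel of mass one that is bounded below by $\kappa_r/4\pi$, where $\kappa_r=(1-r)/(1+r)^2$. Subtracting this constant from the kernel, we get
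\[
\langle S,w-r^\Lambda w\rangle\ge\|w\|_{L^1}-\|r^\Lambda w\|_{L^1}\ge\kappa_r\big(\|w\|_{L^1}-|\langle w,1\rangle|\big).
\]
We divide by $1-r$ and let $r\to1$. Since $w\in H^1$, this gives $\|w\|_{L^1}\le|\langle w,1\rangle|+4\langle S,\Lambda w\rangle$. Now $\Lambda w=P^*Q+\nabla^*\cdot(Qb)$, and
\[
\langle S,\nabla^*\cdot(Qb)\rangle=\langle\theta,\nabla^*\cdot(|Q|b)\rangle=2\int_{\partial\{a>0\}}|Q|\,b\cdot\nu\dd\ell .\qedhere
\]
\end{proof}

At regular points of $E$, we have $b\cdot\nu>0$ exactly at the arch points. For fields of dipolar type, the three data on the right of \eqref{eq:L1} turn out to be free of any compatibility condition.

\begin{thm}[Fields of Dipolar Type]\label{thm:dip}
Let $v$ be of dipolar type.
\begin{itemize}
\item[(a)] For every $s\in\mathbb R$, each $V\in H^{s+1/2}(\Omega)$ with mean zero equals $V[Q]$ for some $Q\in H^s(\Omega)$.
\item[(b)] For every $s\in\mathbb R$, the map $Q\mapsto(Q|_E,\langle Q,a\rangle)$ is an isomorphism of $\cN^s$ onto $H^{s-1/4}(E)\times\mathbb R$.
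\item[(c)] Let $s>0$. For $V$ as in (a), $F\in H^{s-1/4}(E)$ and $c\in\mathbb R$, there is exactly one $Q\in H^s(\Omega)$ with $V[Q]=V$, $Q|_E=F$ and $\langle Q,a\rangle=c$. It satisfies
\[
\|Q\|_s\le C\big(\|V\|_{s+1/2}+\|F\|_{s-1/4}+|c|\big).
\]
\end{itemize}
\end{thm}

The proof requires two lemmas. The first is a version of the classical constructions in \cite{EK,Sjo}.

\begin{lem}\label{lem:trace}
Let $v$ be of dipolar type.
\begin{itemize}
\item[(a)] Let $Q\in H^s$. Suppose that $P^*Q=0$, or that $s>0$ and $P^*Q\in H^{s-1/2}$. Then $Q$ has a trace on $E$, and $\|Q|_E\|_{s-1/4}\le C(\|Q\|_s+\|P^*Q\|_{s-1/2})$.
\item[(b)] An annihilator with zero trace is smooth.
\item[(c)] There is a linear operator $K$, bounded from $H^{s-1/4}(E)$ to $H^s(\Omega)$ for all $s$, such that $(KF)|_E=F$ and $P^*K$ is smoothing.
\end{itemize}
\end{lem}

\begin{proof}
The flow of $-b$ gives collar coordinates $(x,y)$ around $E=\{y=0\}$, with $x$ periodic on each component, such that $b\cdot\nabla^*=-\partial_y$ and $a=y\alpha$, $\alpha>0$. In the dual variables $(k_1,k_2)$ we have $\bar p=ik_2+y\alpha|k|$ and $\Sigma=\{y=k_2=0\}$.

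All homogeneous terms of the symbol of $P^*$ are holomorphic in $k_2$ for $|k_2|<c|k_1|$. For small $y$, the implicit function theorem gives $\bar p=g_0\cdot(ik_2+y\lambda(x,y,k_1))$ with $g_0\ne0$ and $\RE\lambda\ge c|k_1|$. Any remainder, divided by $g_0$, is the sum of its value at $k_2=iy\lambda$ and a multiple of $ik_2+y\lambda$. Induction on the order therefore yields, microlocally near $\Sigma$,
\begin{align}\label{eq:factor}
P^*\equiv GL,\qquad L=\partial_y+B(y),\qquad B=yB_1+B_0 .
\end{align}
Here $G$ is elliptic of order zero, $B_l(y)$ is a smooth family of operators of order $l$ on $E$, and $B_1$ has principal symbol $\lambda$. The Cauchy problem for $L$ with data at $y=0$ is well posed in both directions in every $H^r(E)$ \cite[Sec.~23.1]{HorB}. We fix an operator $\chi$ of order zero, with kernel supported in the collar, that is microlocally the identity near $\Sigma$ and is microsupported where \eqref{eq:factor} holds. On its microsupport, $H^s$ regularity is the same as $L^2_yH^s_x$ regularity. We also fix a cutoff $\zeta(y)$ that equals one near $0$, and we write $[k_1]=(1+k_1^2)^{1/2}$.

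(a) By ellipticity, $(1-\chi)Q$ is smooth in the first case and belongs to $H^{s+1/2}$ in the second, so its trace lies in $H^s(E)$. For $u=\chi Q$ we have $u\in L^2_yH^s_x$ and $Lu\in L^2_yH^{s-1/2}_x$. Thus $u$ is continuous in $y$ with values in $H^{s-1}$. For $\psi\in C^\infty(E)$, put $\Psi=\zeta(y)e^{-y^2[D_x]}\psi$. Then
\[
\langle u(0),\psi\rangle=\int_0^\infty\big(\langle u,B^*\Psi-\partial_y\Psi\rangle-\langle Lu,\Psi\rangle\big)\dd y .
\]
Since $\int([k_1]+y^2[k_1]^2)e^{-2y^2[k_1]}\dd y\le C[k_1]^{1/2}$, the norms of $B^*\Psi-\partial_y\Psi$ in $L^2_yH_x^{-s}$ and of $\Psi$ in $L^2_yH_x^{1/2-s}$ are at most $C\|\psi\|_{1/4-s}$. This proves (a).

(b) Here $(1-\chi)Q$ is smooth, hence so are $Lu$ and $u(0)$. Well-posedness shows that $u$ is smooth.

(c) Let $Lu=0$, $u(0)=F$, and put $KF=\zeta u$. For $y\ge0$, G\aa rding's inequality gives
\[
\partial_y\|u\|_r^2+cy\|u\|_{r+1/2}^2\le C\|u\|_r^2 .
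\]
Consider $\sum_{l\le J}\eps^ly^{2l}\|u\|_{r+l/2}^2$ for small $\eps$. The derivative of the factor $y^{2l}$ is absorbed by the dissipation in the term $l-1$. Gronwall's lemma, and the same argument for $y\le 0$, yield
\begin{align}\label{eq:smooth}
|y|^l\|u(y)\|_{r+l/2}\le C_{r,l}\|F\|_r,\qquad l\in\mathbb N_0 .
\end{align}
We split $F$ at the frequency $[k_1]=y^{-2}$ and use $l=0$ and $l=1$ for the two parts. This gives
\[
\int\|u(y)\|_s^2\dd y\le C\sum_{k_1}[k_1]^{2s}|\hat F(k_1)|^2\int\min\Big(1,\frac1{y^2[k_1]}\Big)\dd y\le C\|F\|_{s-1/4}^2 .
\]
By induction, $\partial_y^ju$ is a sum of terms $y^lA(y)u$ with $A(y)$ of order at most $(j+l)/2$. Hence \eqref{eq:smooth} gives $\|\partial_y^ju(y)\|_{r-j/2}\le C\|F\|_r$, and the Fourier transform of $KF$ decays rapidly in every cone $|k_2|\ge c|k_1|$. By \eqref{eq:smooth}, $KF$ is also smooth for $y\ne0$. So its wave front set lies in $\Sigma$, and $KF\in H^s$. As $LKF=\zeta'u$ is smooth, \eqref{eq:factor} shows that $P^*KF$ is smooth. Continuity follows from the closed graph theorem. Finally, we replace $KF$ by its real part.
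\end{proof}

\begin{lem}\label{lem:max}
Let $v$ be of dipolar type, $\psi\in C^\infty(E)$ and $c\in\mathbb R$, and let $\delta_E$ be arc length on $E$. If a real distribution $h$ satisfies $Ph=\psi\delta_E+ca$, then $h$ is constant, $\psi=0$ and $c=0$.
\end{lem}

\begin{proof}
Let $\theta=\sgn a$, and choose a smooth $\phi$ with $-2(b\cdot\nu)\phi=\psi$ on $E$. Then
\[
P(h-\theta\phi)=g,\qquad g=ca-\theta\,b\cdot\nabla^*\phi-\Lambda(|a|\phi)+[\Lambda,a](\theta\phi).
\]
The function $g$ lies in $L^q$ for all $q<\infty$. Its wave front set is contained in the conormal bundle of $E$, on which $P$ is elliptic. A microlocal parametrix thus gives $h_1\in\bigcap_qW^{1,q}$ such that $Ph_1-g$ is smooth, and $h-\theta\phi-h_1$ is smooth by (T1). Consequently, $h$ is smooth off $E$ and of class $C^{3/4}$ up to $E$ from either side.

Replacing $h$ by $-h$ if necessary, we assume $c\le0$. Let $h_\eps=h+\eps|a|^{1/2}$, $\eps>0$. Since $\frac12<\frac34$, the supremum of $h_\eps$ over $\Omega\setminus E$ is attained at some $\xi_\eps\notin E$. By \eqref{eq:kernel}, at this point,
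\begin{align}\label{eq:max}
0\le\frac{|a(\xi_\eps)|}{16\pi}\int_\Omega(\sup h_\eps-h_\eps)\dd\omega\le(\theta Ph_\eps)(\xi_\eps)\le\eps Z(\xi_\eps),
\end{align}
where $Z=|a|\Lambda|a|^{1/2}+\frac12|a|^{-1/2}\,b\cdot\nabla^*a$. Splitting the integral \eqref{eq:kernel} at half the distance to $E$ shows that $\Lambda|a|^{1/2}=O(|a|^{-1/2})$. So $Z$ is bounded above and negative near $E$. By \eqref{eq:max}, the points $\xi_\eps$ stay away from $E$, and the integral is $O(\eps)$. Hence $h$ is constant, and $\psi\delta_E+ca=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dip}]
(a) By Lemma \ref{lem:max}, the kernel of $P$ consists of the constants. Thus (T1) and compactness give
\begin{align}\label{eq:apriori}
\|h\|_{1/2-s}\le C\|Ph\|_{-s}\qquad\text{if }\langle h,1\rangle=0 .
\end{align}
By duality, $P^*$ has a bounded linear right inverse $R_s$ from the elements of $H^{s-1/2}$ with mean zero to $H^s$. Now use \eqref{eq:VP}.

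(b) The map is bounded by Lemma \ref{lem:trace}(a). It is injective by Lemma \ref{lem:trace}(b) and Theorem \ref{thm:L1}. To prove surjectivity, let $r=|s|+2$ and $JF=KF-R_rP^*KF$. Then $J$ maps $H^{s-1/4}(E)$ to $\cN^s$, and $(JF)|_E=F-TF$, where $T:H^{-M}(E)\to H^{r-1/2}(E)$ is bounded for every $M$. So $T$ is compact on $H^{s-1/4}(E)$. The range of our map therefore has finite codimension and is closed.

Let $(\psi,c)\in H^{1/4-s}(E)\times\mathbb R$ annihilate this range. Then $\langle\psi,F\rangle=\langle\psi,TF\rangle-c\langle JF,a\rangle$ is bounded by $C_M\|F\|_{-M}$ for every $M$, so $\psi$ is smooth. The distribution $\psi\delta_E+ca\in H^{-r}$ vanishes on $\cN^r$. It therefore lies in the closure of $P(C^\infty)$ in $H^{-r}$, and by \eqref{eq:apriori} it is of the form $Ph$. Lemma \ref{lem:max} gives $\psi=0$ and $c=0$.

(c) By Lemma \ref{lem:trace}(a), the solution $R_s(2\Lambda+1)V$ has its trace in $H^{s-1/4}(E)$. Correct it by the unique annihilator that (b) provides.
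\end{proof}

\begin{cor}[Existence of Induced Magnetizations]
Let $v$ be a core field of dipolar type. Every magnetization of class $H^{1/2}$ has the same exterior potential as some $Qv$ with $Q\in L^2(\Omega)$. If the magnetization is smooth, $Q$ can be chosen smooth and positive.
\end{cor}

\begin{proof}
The computation leading to \eqref{eq:VP} shows that the map from a magnetization to its potential has order zero. Apply Theorem \ref{thm:dip}(a) with $s=0$. In the smooth case, apply (c) with $F=0$ and $c=0$ for all $s>0$, and add a large constant.
\end{proof}

\section{Uniqueness without Side Information}\label{sec:bald}

\begin{defi}
A core field is called \emph{determining} if its only annihilators in $L^2(\Omega)$ are the constants.
\end{defi}

For such a field, $V[Q]$ determines every $Q\in L^2(\Omega)$ up to an additive constant. By Runcorn's theorem, no core field can do better.

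\begin{thm}[Fields with a Bald Point]\label{thm:bald}
Let $\cU_{\rm bald}$ be the open set of those $U\in\cU$ that have a bald point.
\begin{itemize}
\item[(a)] For every $U\in\cU_{\rm bald}$, the smooth potentials of the form $V[Q]$, with $Q$ any distribution, form a meager subset of $\cU$.
\item[(b)] A generic $U\in\cU_{\rm bald}$ is determining.
\end{itemize}
\end{thm}

\subsection{A Local System for Annihilators}

Near a bald point we put $e=b/|b|$, $f=e\wedge\xi$ and $\tau=a/|b|$. We write $Q_e,Q_f$ for the components of $\nabla^*Q$ in this frame and $Q_{ee},Q_{ef},Q_{ff}$ for those of the covariant Hessian. Define
\begin{align}
\cE^{(1)}_UQ&=(1+\tau^2)Q_{ee}-\tau^2Q_{ff}+\tau Q_e,\qquad \cE^{(2)}_UQ=2\tau Q_{ef}+Q_f,\nonumber\\
\cE_UQ&=\cE^{(1)}_UQ-i\sqrt{1+\tau^2}\,\cE^{(2)}_UQ .\label{eq:E}
\end{align}
The next lemma shows that oscillating perturbations of the core field measure the derivatives of $\cE_UQ$. The way in which a symbol is read off from wave packets is related to the range theorems in \cite{Wit}.

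\begin{lem}\label{lem:probe}
Let $\xi_0$ be a bald point of $U\in\cU$, let $h_N$ be given by Lemma \ref{lem:quasi} with $\mathrm d\Phi(\xi_0)=f(\xi_0)$, and let $\partial^\mu$ be a derivative in any chart. There are $W_N\in\cU$, growing polynomially in $N$ in each seminorm, such that
\begin{align}\label{eq:probe}
\langle Q_N,P_{W_N}h_N\rangle\to\tfrac12\,\partial^\mu\cE_UQ(\xi_0)
\end{align}
along any sequence of possibly complex $Q_N$ that is bounded in $L^2$ and converges to $Q$ in $C^\infty$ near $\xi_0$.
\end{lem}

\begin{proof}
For smooth $Q$, \eqref{eq:core} gives $\langle Q,P_Wh\rangle=\langle A_Qh,W\rangle$, where
\[
A_Qh=-\nabla^*\cdot(Q\nabla^*h)-(\Lambda+1)(Q\Lambda h).
\]
We insert $2\nabla^*\cdot(Q\nabla^*h)=\Delta^*(Qh)+Q\Delta^*h-h\Delta^*Q$ and $-\Delta^*=\Lambda^2+\Lambda$, and obtain the identity
\begin{align}\label{eq:AQ}
2A_Q=[\Lambda,[\Lambda,Q]]+[\Lambda,Q]+(\Delta^*Q).
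\end{align}
So $A_Q$ has order zero. The Hamilton flow of $|k|$ is the geodesic flow, and hence the principal symbol $q$ of $A_Q$ is given by
\begin{align}\label{eq:q}
2q=\Delta^*Q-\operatorname{Hess}Q(\hat k,\hat k)-i\,\hat k\cdot\nabla^*Q,\qquad\hat k=k/(k\cdot k)^{1/2}.
\end{align}
Since $p(\xi,\mathrm d\Phi)$ is flat at $\xi_0$, the choice $k=\mathrm d\Phi$ gives $\hat k=i\tau e+\sqrt{1+\tau^2}\,f$ up to a flat error. With this vector, the right side of \eqref{eq:q} equals $\cE_UQ$. Put
\[
T_N(F)=\partial^\mu\big(\rho_0^{-1}e^{-iN\Phi}F\big)(\xi_0).
\]
By (T3), $F_N=A_Qh_N$ is a wave packet of order zero, and $T_N(F_N)\to\frac12\partial^\mu\cE_UQ(\xi_0)$.

It remains to represent $T_N$ by a real function. After a rotation, $\xi_0$ lies on $t=0$ and $e(\xi_0)$ points north, so that $\mathrm d\Phi(\xi_0)=\mathrm d\varphi$. Let
\[
I_N=\{(n,j):|n-N|\le N/10,\ |j-N|\le N/10,\ j\le n\}.
\]
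Rescaling $\xi-\xi_0$ by $N^{1/2}$ shows that $(-i\partial_\varphi-N)^lF_N=O(N^{l/2})$ and $(\Delta^*+N^2)^lF_N=O(N^{3l/2})$ in $L^2$ for every $l$. As all Sobolev norms of $F_N$ grow polynomially, the part of $F_N$ with indices outside $I_N$ is negligible. Set
\begin{align}\label{eq:ZN}
Z_N=\sum_{(n,j)\in I_N}T_N(Y_{n,j})\,\overline{Y_{n,j}},\qquad W_N=Z_N+\overline{Z_N}.
\end{align}
These functions grow polynomially. The numbers $\langle F_N,Z_N\rangle-T_N(F_N)$ and $\langle F_N,\overline{Z_N}\rangle$ involve only the negligible part of $F_N$. This proves \eqref{eq:probe} for fixed smooth $Q_N=Q$. The Banach--Steinhaus theorem extends it to sequences that converge in $C^\infty(\Omega)$. The general case follows with a cutoff, because $P_{W_N}h_N$ is negligible away from $\xi_0$.
\end{proof}

We call $U$ \emph{rigid} at a bald point $\xi_0$ if, for real smooth $Q$, flatness of $\cE_UQ$ at $\xi_0$ implies flatness of $Q-Q(\xi_0)$. Rigidity can be achieved with the explicit perturbation
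\begin{align}\label{eq:Wsharp}
W^\sharp=\sin\varphi\,\sqrt{1-t^2}\left(\frac{\mathsf P_2'(t)}{\mathsf P_2''(0)}-2\frac{\mathsf P_4'(t)}{\mathsf P_4''(0)}+\frac{\mathsf P_6'(t)}{\mathsf P_6''(0)}\right).
\end{align}

\begin{lem}\label{lem:rigid}
Let $\xi_0$ be a bald point of $U$, rotated to $t=\varphi=0$ so that $e(\xi_0)$ points north. Then $\xi_0$ is a bald point of $U+\eps W^\sharp$ for every $\eps\in\mathbb R$, and this field is rigid at $\xi_0$ for all but at most one $\eps$.
\end{lem}

\begin{proof}
Take normal coordinates with $f=\partial_x$ and $e=\partial_y$ at $\xi_0$, and write $O_d$ for terms that vanish there to order at least $d$. The linear part of $\tau$ is $\tau_1=\lambda y+\lambda'x$ with $\lambda>0$. If $R=R_d+O_{d+1}$, with $R_d$ homogeneous of degree $d\ge1$, then
\begin{align}\label{eq:lead}
\cE^{(1)}_UR=\partial_y^2R_d+O_{d-1},\qquad\cE^{(2)}_UR=(2\tau_1\partial_y+1)\partial_xR_d+O_d .
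\end{align}
The operator $2\tau_1\partial_y+1$ does not raise the degree in $y$. It is triangular on monomials, with diagonal entries $2\lambda l+1>0$, and hence injective. So both leading terms in \eqref{eq:lead} vanish only if $R_d=0$, or if $d=1$ and $R_1$ is a multiple of $y$. If $U$ is not rigid, the two real equations $\cE_U^{(1)}Q=\cE_U^{(2)}Q=0$ therefore have a formal solution $Q=y+O_2$.

For even $n\ge2$, Legendre's equation gives $\mathsf P_n'(t)/\mathsf P_n''(0)=t-\frac16(n-2)(n+3)t^3+O(t^5)$. It follows that
\[
W^\sharp=-\tfrac43xy^3+O_5,\qquad(\Lambda+1)W^\sharp=O_4 .
\]
Thus a change of $\eps$ keeps $\xi_0$ bald. It changes $\tau$ by $O_4$, $e$ by $O_3$, and $f$ by a non-zero multiple of $y^3\partial_y$ plus $O_4$.

Suppose that two values of $\eps$ are not rigid; we may assume that one of them is $0$. The difference $R=O_2$ of the two formal solutions satisfies
\[
\cE^{(1)}_UR=O_3,\qquad\cE^{(2)}_UR=cy^3+O_4,\qquad c\ne0 .
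\]
By \eqref{eq:lead}, we get $R_2=R_3=0$, then $\partial_y^2R_4=0$ and $(2\tau_1\partial_y+1)\partial_xR_4=cy^3$. The left side of the last equation has degree at most one in $y$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bald}]
(a) Take $h_N$ from Lemma \ref{lem:quasi}. If $g=P^*Q$, there is an $l\in\mathbb N$ such that $|\langle g,h_N\rangle|\le l\|Ph_N\|_l$ for all $N$. For fixed $l$, these inequalities define a closed, convex and symmetric subset of $\cU$. If it had an interior point, then $|\langle g,h_N\rangle|\le C\|g\|_M\|Ph_N\|_l$ would hold for some $M$ and all smooth $g$ with mean zero, including complex ones. This fails when $g$ is $\overline{h_N}$ minus its mean: the left side is of size $N^{-1}$ and the right side decays rapidly. So these subsets are nowhere dense, and (a) follows from \eqref{eq:VP}.

(b) It suffices to work in a small open neighborhood $\cO$ of a given element of $\cU_{\rm bald}$. Fix a short arc that crosses its dip equator transversally at a bald point. For $U\in\cO$, the function $a$ has a unique zero $\xi(U)$ on this arc. It is a bald point and depends continuously on $U$. From (T1) we obtain the following compactness property.
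\begin{itemize}
\item[(C)] Let $U_N\to U$ in $\cO$, and let $Q_N$ be annihilators of $U_N$ that are bounded in $L^2$. Then a subsequence converges to an annihilator of $U$, weakly in $L^2$ and in $C^\infty$ near $\xi(U)$.
\end{itemize}

\emph{Step 1: For generic $U\in\cO$, the function $\cE_UQ$ is flat at $\xi(U)$ for every annihilator $Q\in L^2$.} In a fixed chart, let $\mathcal F_{\mu,l}$ be the set of those $U\in\cO$ that have an annihilator with $\|Q\|_0\le l$ and $|\partial^\mu\cE_UQ(\xi(U))|\ge1$. It is closed by (C). Suppose that $U$ is an interior point. Take $h_N$ and $W_N$ from Lemma \ref{lem:probe} at $\xi(U)$, and put
\[
\eps_N=\|P_Uh_N\|_0^{1/2}+e^{-N},\qquad U_N=U+\eps_NW_N .
\]
As $\eps_N$ decays rapidly, $U_N\to U$. Hence $U_N\in\mathcal F_{\mu,l}$ for large $N$; let $Q_N$ be corresponding annihilators. From $\langle Q_N,P_{U_N}h_N\rangle=0$ we get
\[
|\langle Q_N,P_{W_N}h_N\rangle|\le l\,\eps_N^{-1}\|P_Uh_N\|_0\to0 .
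\]
By Lemma \ref{lem:probe}, the limit $Q$ from (C) satisfies $\partial^\mu\cE_UQ(\xi(U))=0$. By continuity, the same number has modulus at least one. So each $\mathcal F_{\mu,l}$ is nowhere dense, and Baire's theorem completes Step 1.

\emph{Step 2: A generic $U\in\cO$ is determining.} Let $Y$ run through a real basis of the spherical harmonics of positive degree. Let $\mathcal G_{Y,l}$ be the set of those $U\in\cO$ that have an annihilator with $\|Q\|_0\le l$ and $\langle Q,Y\rangle=1$. These countably many sets are closed by (C), and their union is the set of non-determining fields in $\cO$.

Suppose that some $\mathcal G_{Y,l}$ has non-empty interior. Finite sums of spherical harmonics are dense, so by Lemma \ref{lem:rigid} the interior contains a real analytic $U$ that is rigid at $\xi(U)$. We approximate $U$ within $\mathcal G_{Y,l}$ by fields with the property of Step 1. Then (C) yields an annihilator $Q$ of $U$ such that $\langle Q,Y\rangle=1$ and $\cE_UQ$ is flat at $\xi(U)$. By rigidity, $Q-c$ is flat there for a constant $c$. By (T2), it vanishes near $\xi(U)$. Remark \ref{rem:known} now gives $a(Q-c)=0$ on $\Omega$. Since $a$ is analytic and not identically zero, $Q=c$ almost everywhere. This contradicts $\langle Q,Y\rangle=1$.
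\end{proof}

\begin{cor}[Dichotomy]
Every core field satisfies exactly one of the following: it is of dipolar type, or it is a limit in $\cU$ of determining fields with a bald point.
\end{cor}

\begin{proof}
Dipolar type is an open condition that excludes bald points. If $U$ is not of dipolar type, then $b\cdot\nabla^*a\ge0$ at some $\xi_0\in E$. We may assume that $\xi_0$ lies on $t=0$. For $U+\eps U^\circ$, this point remains on the dip equator, and $b\cdot\nabla^*a$ changes by $c\eps+\eps^2/4$ for some $c$. So $U+\eps U^\circ\in\cU_{\rm bald}$ whenever $\eps\ne0$ and $c\eps\ge0$. Now apply Theorem \ref{thm:bald}(b).
\end{proof}

\subsection{Fields with Buried Sources}

A generic element of $\cU$ does not continue across $\Omega$, while the field of a planetary core does. We now show that the phenomenon does not depend on this lack of analyticity.

\begin{thm}[Determining Fields with Buried Sources]\label{thm:buried}
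There is $r_0<1$ such that every neighborhood in $\cU$ of the potential $U^\circ$ from \eqref{eq:U0} contains a determining $U$ that is harmonic in $|x|>r_0$.
\end{thm}

\begin{proof}
For $\delta>0$, let $\cW_\delta$ be the Fr\'echet space of those $W=\sum W_{n,j}Y_{n,j}\in\cU$ for which
\[
\sup_{n,j}n^le^{\delta\max(|j|,n/2)}|W_{n,j}|<\infty\quad\text{for all }l,\qquad W=\Lambda W=0\quad\text{on }t=0 .
\]
Its elements are harmonic in $|x|>e^{-\delta/2}$, and it contains $W^\sharp$. We show that, for small $\delta$, a generic element of a small open neighborhood $\cO$ of $U^\circ$ in $U^\circ+\cW_\delta$ is determining. For $U\in\cO$, the dip equator meets the band $\Gamma=\{|t|\le\frac14\}$ exactly in the circle $t=0$, which consists of bald points.

The functions \eqref{eq:ZN} are exponentially large in the above weights. We compensate for this by moving the longitude into the complex domain, in the manner of complex scaling.

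\emph{Step 1: The deformed operators.} Fix $\kappa\in C_c^\infty((-\frac14,\frac14))$ with $0\le\kappa\le1$ and $\kappa=1$ near $0$. For real $z$, put $F_z(t,\varphi)=F(t,\varphi+z\kappa(t))$. This substitution preserves $\mathrm d\omega$. It transforms $\partial_t$ into $\partial_t-z\kappa'\partial_\varphi$, and thus $\Delta^*$ into an operator $\Delta_z^*$ that is polynomial in $z$. For small complex $z$, the operator $-\Delta^*_z+\frac14$ is strongly elliptic with spectrum in the right half-plane. By Seeley's construction \cite{See},
\[
\Lambda_z=\left(-\Delta_z^*+\tfrac14\right)^{1/2}-\tfrac12
\]
is a holomorphic family of classical operators of order one, with the same full symbol as $\Lambda$ outside $\operatorname{supp}\kappa'$. For $U\in\cO$, the functions $U_z$ and $a_z$ extend to $|z|\le\delta$ with values in $C^\infty(\Omega)$, holomorphically in the open disc and continuously up to its boundary. We call such a dependence on $z$ \emph{regular}. Hence the transformed operator
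\[
P_{U,z}=a_z\Lambda_z+(1-t^2)(\partial_tU)_z\,(\partial_t-z\kappa'\partial_\varphi)+\frac{(\partial_\varphi U)_z}{1-t^2}\,\partial_\varphi
\]
and its transpose $P^*_{U,z}$ are regular. If $\delta$ and $\cO$ are small, (T1) applies to $P^*_{U,z}$ near $\Gamma$. By the definition of $\cW_\delta$, both $a_z$ and the coefficient of $\partial_\varphi$ vanish on $t=0$.

\emph{Step 2: Continuation of annihilators.} We claim that, for smooth $u$ supported in the interior of $\Gamma$,
\begin{align}\label{eq:maximal}
\|u\|_{1/2}+\|\partial_tu\|_0+\|tu\|_1\le C\|P^*_{U^\circ}u\|_0 .
\end{align}
Up to order zero, $P^*_{U^\circ}$ is the sum of a symmetric operator with principal part $a^\circ\Lambda$ and an antisymmetric one with principal part $-b^\circ\cdot\nabla^*$. Their commutator has order one, so
\[
\|a^\circ\Lambda u\|_0+\|b^\circ\cdot\nabla^*u\|_0\le C\big(\|P^*_{U^\circ}u\|_0+\|u\|_{1/2}\big).
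\]
Together with (T1) and \eqref{eq:U0}, this gives \eqref{eq:maximal} with an additional term $C\|u\|_0$ on the right. That term is removed by compactness, since by Remark \ref{rem:known} no non-zero annihilator in $L^2$ is supported in $\Gamma$.

Let $\mathcal H\subset L^2$ be the completion of these functions in the norm $\|P^*_{U^\circ}u\|_0$, and let $G:L^2\to\mathcal H$ be a left inverse of $P^*_{U^\circ}$ of norm one. Because of \eqref{eq:maximal} and the vanishing on $t=0$ noted in Step 1, the operator $P^*_{U,z}-P^*_{U^\circ}:\mathcal H\to L^2$ is regular in $z$ and has norm at most $\frac12$, provided that $\delta$ and $\cO$ are small. We now fix them. Then $G_z=(GP^*_{U,z})^{-1}G$ is a regular family of left inverses of $P^*_{U,z}$.

Let $Q\in L^2$ be an annihilator of $U\in\cO$. It is smooth near $\Gamma$, so $P^*_{U,z}Q=(P^*_{U,z}-P^*_U)Q$ is regular with values in $C^\infty(\Omega)$. For real $z$ we have $P^*_{U,z}Q_z=0$ and $Q_z-Q\in\mathcal H$, and therefore
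\[
Q_z=Q-G_zP^*_{U,z}Q .
\]
This formula extends $Q_z$ to a regular $L^2$-valued family. The equation $P^*_{U,z}Q_z=0$ persists by the identity theorem. By (T1) and interpolation, $Q_z$ is also regular with values in $C^\infty$ near $t=0$.

\emph{Step 3: The local system at $z=i\delta$.} Write $\tilde U(t,\varphi)=U(t,\varphi+i\delta)$. Near $t=0$, the operator $P_{U,i\delta}$ has the same full symbol as $P_{\tilde U}$. The complex potential $\tilde U$ is close to $U^\circ$, so Lemma \ref{lem:quasi} applies at each point $\xi_0$ of $t=0$, with $x=\varphi-\varphi(\xi_0)$ and $y=t$. We define $\cE_{\tilde U}$ by \eqref{eq:E} with $|b|=(b\cdot b)^{1/2}$. The computation in Lemma \ref{lem:probe} does not use that $U$ is real. We only have to replace \eqref{eq:ZN} by an element of $\cW_\delta$.

For each $j$ with $|j-N|\le N/10$, choose $n\in[\frac32N,\frac32N+2]$ with $n-j$ even. Add multiples of $\overline{Y_{n,j}}$ and $\overline{Y_{n+2,j}}$ to $Z_N$ in such a way that the resulting function $Z_N'=\sum c_{n,j}\overline{Y_{n,j}}$ satisfies $Z_N'=\Lambda Z'_N=0$ on $t=0$. For each $j$ this is a $2\times2$ system, whose determinant has modulus $2|Y_{n,j}Y_{n+2,j}|$ evaluated on $t=0$. For even $n-j$ we have there
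\[
|Y_{n,j}|^2=\frac{2n+1}{4\pi}\,\frac{(n-j-1)!!\,(n+j-1)!!}{(n-j)!!\,(n+j)!!}\ge c>0 ,
\]
so the coefficients $c_{n,j}$ grow polynomially in $N$. Put
\[
W_N=2\RE\sum e^{-\delta j}c_{n,j}\overline{Y_{n,j}} .
\]
For large $N$, all occurring indices satisfy $n\le2j$. Hence $W_N\in\cW_\delta$ grows polynomially in each seminorm. Moreover,
\[
\tilde W_N=Z_N'+\sum e^{-2\delta j}\,\overline{c_{n,j}}\,Y_{n,j} .
\]
The difference $\tilde W_N-Z_N$ pairs only with the negligible part of the wave packet $F_N$. Also, $P_{W_N,i\delta}h_N-P_{\tilde W_N}h_N$ is negligible. So \eqref{eq:probe} holds with $P_{W_N,i\delta}$ and $\cE_{\tilde U}$ in place of $P_{W_N}$ and $\cE_U$.

Step 1 of the proof of Theorem \ref{thm:bald} now applies, unchanged, to the complex $L^2$ solutions of $P^*_{U,i\delta}\tilde Q=0$ at the fixed point $\xi_0$. We use it for a countable dense set of points $\xi_0$. It shows that, for generic $U\in\cO$ and every annihilator $Q\in L^2$ of $U$, the function $\cE_{\tilde U}Q_{i\delta}$ is flat along the whole circle $t=0$.

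\emph{Step 4: Return to the real sphere.} Near $t=0$, the family $S_z=\cE_{U(t,\varphi+z)}Q_z$ is regular, and for real $z$ it equals $(\cE_UQ)(t,\varphi+z)$. By the identity theorem,
\[
\int_0^{2\pi}\partial_t^lS_z(0,\varphi)e^{-ij\varphi}\dd\varphi=e^{ijz}\int_0^{2\pi}\partial_t^l(\cE_UQ)(0,\varphi)e^{-ij\varphi}\dd\varphi,\qquad|z|\le\delta ,
\]
for all $l$ and $j$. For generic $U$, the left side vanishes at $z=i\delta$. Hence $\cE_UQ$ is flat along $t=0$.

Finally, let $\xi(U)$ be the fixed point $t=\varphi=0$. All elements of $\cO$ are real analytic. Those that are rigid at this point are dense, by Lemma \ref{lem:rigid} and because $W^\sharp\in\cW_\delta$. Thus Step 2 of the proof of Theorem \ref{thm:bald} applies in $\cO$, and the assertion follows with $r_0=e^{-\delta/2}$.
\end{proof}

\section{Conclusion}

For a core field of dipolar type, exterior data cannot distinguish a smooth magnetization from a purely induced one, and the information they miss is exactly a profile on the dip equator and one number. A single bald point generically reverses this picture: existence fails, and only Runcorn's constant remains invisible.

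The determining fields are obtained by a category argument, without a stability estimate, and the depth $1-r_0$ in Theorem \ref{thm:buried} may be small. We do not know whether a core field of finite degree can be determining. The estimates of Section \ref{sec:dip} refer to the potential on $\Omega$, so the downward continuation of satellite data remains a separate step.

\end{document}
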